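\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\lo}{\underline{\omega}}
\newcommand{\nd}{\omega^{ND}}
\newcommand{\rf}{\vskip5pt\noindent}

\title{\scshape Disclosure in Teams: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Onuchic and Ramos (2023) study a team that votes on whether to disclose its outcome. Their main theorem determines the voting protocols under which unraveling fails. I give a short proof of that theorem under its original assumptions. Existence follows from Brouwer's theorem, applied to a one-line adjustment of the votes. The rest follows from one dichotomy: in any equilibrium where silence occurs, it reveals a team-member's outcome exactly when that member could have disclosed alone. The argument needs no correspondences and no reduction to threshold equilibria. It also yields a two-paragraph proof of their refinement theorem.
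\end{abstract}

\section{Introduction}

Evidence about a joint project is often released only if enough of the people who produced it agree. A lone sender gains nothing by withholding evidence, because her audience reads silence as the worst news. A team's silence is harder to read, since the audience may not know whose bad news caused it. Onuchic and Ramos (2023), henceforth OR, turn this idea into a characterization of equilibrium disclosure under every monotone voting protocol. This paper gives a simpler proof of their characterization. The only outside result it uses is Brouwer's fixed point theorem.

\vskip10pt
\noindent\textbf{Disclosure in Teams.} OR's main result, Theorem \ref{th:1} below, says that full disclosure is always an equilibrium, and that partial disclosure is also possible unless every member can disclose alone. It further says that a partial-disclosure equilibrium leaves the observer uncertain about every member exactly when no member can disclose alone.

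The original proof has three main steps. It converts an arbitrary equilibrium into a threshold equilibrium by changing votes one at a time. It applies Kakutani's theorem to a correspondence on the observer's beliefs. Finally, it settles interiority by a case analysis of two sets of members.

I replace these steps with two short propositions. Proposition \ref{pr:1} finds an equilibrium as a fixed point of a continuous map of a cube. Proposition \ref{pr:2} determines, one member at a time, what silence reveals, and it applies directly to non-threshold equilibria. The first proposition also closes a gap: Kakutani's theorem requires convex values, and OR's correspondence need not have them (Appendix \ref{app:B1}).

\vskip10pt
\noindent\textbf{Consistency with Deliberation.} OR's second result, Theorem \ref{th:2} below, says when full disclosure can be supported by beliefs that some voting behavior would generate. The original proof of necessity uses two claims, two cases and a recursion over subgroups. Here it is enough to pick one minimal blocking subgroup.

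\subsection{Related Literature}

The model and both theorems are due to OR, who build on the unraveling results of Grossman (1981) and Milgrom (1981) and on the evidence structure of Dye (1985). I keep several of their ideas. They put silence on the equilibrium path by having each member oppose disclosure at her worst outcome. They examine outcomes in which all members but one draw their worst value, and they vary the outcome of a member whose vote is not needed for concealment. The two full-disclosure constructions below are also essentially theirs. What I add is a shorter route between these ideas, and no lemma of theirs is assumed.\footnote{Statements, numbering and comparisons refer to the May 2023 text, whose proof is the only one I know. The paper was revised in August 2023, and I recall a successor titled ``Disclosure by Groups.'' I have not been able to examine the proofs in those later texts.}

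The fixed-point device is standard. Using a continuous improvement map in place of a best-response correspondence goes back to Nash (1951); see also Geanakoplos (2003). The truncated map used here is the projection map familiar from variational inequalities, as in Eaves (1971). The language of winning and blocking subgroups comes from simple games (Shapley, 1962), and the formula for mixed votes is the multilinear extension of Owen (1972).

Among related models, Martini (2018) obtains partial disclosure from a single sender with multidimensional evidence. Gieczewski and Titova (2026) study coalition-proof disclosure in which coalitions consist of types of one sender. Kartik, Lee and Suen (2026) use Tarski's theorem to compare threshold equilibria among senders with disclosure costs. These papers do not concern senders who vote.

\section{Team Disclosure}

\subsection{Environment}

There are $N\geqslant2$ team-members, and $N$ also denotes the set of members. An outcome $\omega=(\omega_1,\dots,\omega_N)$ is drawn from a distribution $F$ on $\Omega$.

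\begin{assumption}\label{as:1}
$\Omega=\Omega_1\times\dots\times\Omega_N$, where each $\Omega_i\subset\mathbb{R}$ is finite and has at least two elements, and $F(\omega)>0$ for all $\omega\in\Omega$.
\end{assumption}

Write $\lo_i=\min\Omega_i$ and $\lo=(\lo_1,\dots,\lo_N)$. A strategy $x_i:\Omega_i\to[0,1]$ gives the probability that $i$ votes for disclosure, as a function of her own outcome. With $x(\omega)=(x_1(\omega_1),\dots,x_N(\omega_N))$, the team discloses $\omega$ with probability $d(\omega)=D(x(\omega))$, where $D$ is the \emph{deliberation protocol}.

\begin{assumption}\label{as:2}
$D:[0,1]^N\to[0,1]$ is nondecreasing, is affine in each coordinate, and maps $\{0,1\}^N$ into $\{0,1\}$. Moreover, $D(0,\dots,0)=0$ and $D(1,\dots,1)=1$.
\end{assumption}

A subgroup $I\subseteq N$ is \emph{winning} if $D(1_I,0_{-I})=1$, and \emph{blocking} if $D(0_I,1_{-I})=0$. Supersets of blocking subgroups are blocking, and the empty set is not blocking. Member $i$ \emph{can disclose unilaterally} if $\{i\}$ is winning. If she cannot, then $N\setminus\{i\}$ is blocking.

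Call $\omega$ \emph{concealed} if $d(\omega)<1$. Member $i$ receives $\omega_i$ after disclosure. After no disclosure she receives the observer's posterior mean $\nd_i$. If some outcome is concealed, Bayes' rule gives
\begin{equation}\label{eq:bayes}
\nd_i=\frac{\sum_{\omega}\omega_i\,(1-d(\omega))F(\omega)}{\sum_{\omega}(1-d(\omega))F(\omega)}\qquad\text{for each }i\in N.
\end{equation}
This is an average that puts positive weight on every concealed outcome and on no other.

\subsection{Equilibrium}

\begin{definition}\label{def:eq}
A pair $(x,\nd)$ is an \textbf{equilibrium} if the following hold.
\begin{enumerate}
\item Let $\omega\in\Omega$ and $I\subseteq N$ satisfy $D(1_I,x_{-I}(\omega))>D(0_I,x_{-I}(\omega))$. If $\omega_i>\nd_i$ for all $i\in I$, then $x_i(\omega_i)=1$ for all $i\in I$. If $\omega_i<\nd_i$ for all $i\in I$, then $x_i(\omega_i)=0$ for all $i\in I$.\footnote{OR write $I\subset N$. The theorems hold whether or not $I=N$ is allowed: the equilibria constructed below satisfy the condition for all subgroups, and the proofs in Appendix \ref{app:A} invoke it only for proper ones.}
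\item If some outcome is concealed, then $\nd$ satisfies (\ref{eq:bayes}).
\end{enumerate}
\end{definition}

Condition 1 holds automatically if strategies have the \emph{threshold} form
\begin{equation}\label{eq:thr}
a>\nd_i\Rightarrow x_i(a)=1\quad\text{and}\quad a<\nd_i\Rightarrow x_i(a)=0,\qquad\text{for all }i\in N,\ a\in\Omega_i.
\end{equation}
Equilibria are not required to have this form.

\section{Equilibrium Team Disclosure}

\begin{definition}
An equilibrium has \textbf{full disclosure} if at most one outcome is concealed, and \textbf{partial disclosure} otherwise. It is \textbf{interior} if, for each $i\in N$, there are two concealed outcomes that differ in coordinate $i$.
\end{definition}

\begin{theorem}[OR, Theorem 1]\label{th:1}
Under Assumptions \ref{as:1} and \ref{as:2}:
\begin{enumerate}
\item Some equilibrium has full disclosure.
\item Some equilibrium has partial disclosure if and only if at least one member cannot disclose unilaterally.
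\item If no member can disclose unilaterally, all partial-disclosure equilibria are interior. If some member can, none is.
\end{enumerate}
\end{theorem}

The theorem is read off from two propositions. All proofs are in Appendix \ref{app:A}.

\begin{proposition}\label{pr:1}
There is an equilibrium in which $\lo$ is concealed.
\end{proposition}

\begin{proposition}\label{pr:2}
Take any equilibrium in which some outcome is concealed, and any $i\in N$.
\begin{enumerate}
\item[(a)] If $i$ can disclose unilaterally, then $\omega_i=\nd_i$ at every concealed outcome $\omega$.
\item[(b)] If $i$ cannot, then $(a,\lo_{-i})$ is concealed for every $a\in\Omega_i$.
\end{enumerate}
\end{proposition}

Part (a) is ordinary unraveling. For part (b), consider two members, and suppose that member 1 cannot disclose alone, so that member 2 has a veto. Let member 2 draw her worst outcome. If silence does not reveal that outcome, she strictly prefers silence and can impose it. If silence does reveal it, she must already be voting against disclosure there with positive probability, since the observer could not otherwise single out that value. Either way, member 1's outcome is sometimes hidden, however good it is. In a larger team, the members of the first kind act as one coalition and those of the second kind supply the remaining votes.

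I turn next to OR's refinement, which disciplines beliefs when silence is off path.

\begin{definition}
An equilibrium $(x,\nd)$ is \textbf{consistent with deliberation} if some strategy profile $\hat x$, not necessarily part of an equilibrium, conceals at least one outcome and generates $\nd$ through (\ref{eq:bayes}).
\end{definition}

In OR's terminology, \emph{disclosing requires more consensus than concealing} if every subgroup that is both winning and blocking has a blocking proper subset. This property fails exactly when some minimal blocking subgroup is winning, so their result can be stated as follows.

\begin{theorem}[OR, Theorem 2]\label{th:2}
Some full-disclosure equilibrium is consistent with deliberation if and only if some minimal blocking subgroup is winning.\footnote{If disclosure takes $K$ votes, minimal blocking subgroups have $N-K+1$ members, so the condition reads $K\leqslant(N+1)/2$. OR's discussion gives $K\leqslant N/2$, which omits simple majority in teams of odd size.}
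\end{theorem}

The reason is that silence can place full blame only on members whose votes are needed to block. Full disclosure, in turn, requires that the fully blamed members be able to disclose without anyone else's help.

\section{Conclusion}

OR's characterization separates into an existence statement, which is the same for every protocol, and a statement about what silence reveals, which depends only on who can disclose alone. Only the first uses a fixed point theorem. That step cannot be replaced by a search over pure strategies, because every partial-disclosure equilibrium may require mixing (Appendix \ref{app:B2}). I have not revisited OR's results on effort incentives or on continuous outcomes.

\section*{References}

\rf Brouwer, L. E. J. (1911) ``\"Uber Abbildung von Mannigfaltigkeiten,'' \emph{Mathematische Annalen} \textbf{71}: 97--115.

\rf Dye, Ronald A. (1985) ``Disclosure of Nonproprietary Information,'' \emph{Journal of Accounting Research} \textbf{23}: 123--145.

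\rf Eaves, B. Curtis. (1971) ``On the Basic Theorem of Complementarity,'' \emph{Mathematical Programming} \textbf{1}: 68--75.

\rf Geanakoplos, John. (2003) ``Nash and Walras Equilibrium via Brouwer,'' \emph{Economic Theory} \textbf{21}: 585--603.

\rf Gieczewski, Germ\'an, and Maria Titova. (2026) ``Coalition-Proof Disclosure,'' arXiv:2610.15087.

\rf Grossman, Sanford J. (1981) ``The Informational Role of Warranties and Private Disclosure about Product Quality,'' \emph{Journal of Law and Economics} \textbf{24}: 461--483.

\rf Kartik, Navin, Frances Xu Lee, and Wing Suen. (2026) ``Multi-Sender Disclosure with Costs,'' arXiv:2601.10048.

\rf Martini, Giorgio. (2018) ``Multidimensional Disclosure,'' \emph{working paper}.

\rf Milgrom, Paul. (1981) ``Good News and Bad News: Representation Theorems and Applications,'' \emph{Bell Journal of Economics} \textbf{12}: 380--391.

\rf Nash, John. (1951) ``Non-Cooperative Games,'' \emph{Annals of Mathematics} \textbf{54}: 286--295.

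\rf Onuchic, Paula, and Jo\~ao Ramos. (2023) ``Disclosure and Incentives in Teams,'' arXiv:2305.03633, May 2023 version.

\rf Owen, Guillermo. (1972) ``Multilinear Extensions of Games,'' \emph{Management Science} \textbf{18}: P64--P79.

\rf Shapley, Lloyd S. (1962) ``Simple Games: An Outline of the Descriptive Theory,'' \emph{Behavioral Science} \textbf{7}: 59--66.

\appendix
\section{Proofs}\label{app:A}

Two consequences of the definitions are used throughout.

\begin{lemma}\label{lem:1}
For $y\in[0,1]^N$, $D(y)<1$ if and only if $\{j:y_j<1\}$ is blocking.
\end{lemma}

\begin{proof}
Since $D$ is affine in each coordinate, $D(y)$ is the expectation of $D$ over independent binary votes with means $y_j$. The lowest vote profile with positive probability has zeros exactly on $\{j:y_j<1\}$. By monotonicity, $D(y)<1$ if and only if $D$ vanishes at that profile.
\end{proof}

\begin{lemma}\label{lem:2}
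In equilibrium, if $\omega_j<\nd_j$ for all $j\in I$, then $d(\omega)=D(0_I,x_{-I}(\omega))$. If $\omega_j>\nd_j$ for all $j\in I$, then $d(\omega)=D(1_I,x_{-I}(\omega))$.
\end{lemma}

\begin{proof}
By monotonicity, $d(\omega)$ lies between these two values. If they are equal there is nothing to prove. If they differ, condition 1 of Definition \ref{def:eq} prescribes the votes of $I$.
\end{proof}

\subsection{Proof of Proposition \ref{pr:1}}

Let $X$ be the cube of strategy profiles with $x_i(\lo_i)=0$ for all $i$. Every $x\in X$ has $d(\lo)=0$, so the denominator in (\ref{eq:bayes}) is at least $F(\lo)>0$. As $D$ is a polynomial, (\ref{eq:bayes}) defines continuous functions $\nd_i(x)\geqslant\lo_i$ on $X$. Set
$$T(x)_i(a)=\big[\,x_i(a)+a-\nd_i(x)\,\big]_0^1\qquad\text{for }i\in N,\ a\in\Omega_i,$$
where $[t]_0^1=\min\{1,\max\{0,t\}\}$. At $a=\lo_i$ the expression in brackets is nonpositive, so $T$ maps $X$ into $X$.

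By Brouwer's (1911) theorem, a continuous map of a nonempty compact convex subset of Euclidean space into itself has a fixed point. Let $x=T(x)$. If $a>\nd_i(x)$, then $x_i(a)=1$, for otherwise $T$ would raise it. If $a<\nd_i(x)$, then $x_i(a)=0$, for otherwise $T$ would lower it. So (\ref{eq:bayes}) and (\ref{eq:thr}) hold, and $(x,\nd(x))$ is an equilibrium that conceals $\lo$.\qed

\subsection{Proof of Proposition \ref{pr:2}}

(a) If $\omega_i>\nd_i$, Lemma \ref{lem:2} gives $d(\omega)=D(1_i,x_{-i}(\omega))\geqslant D(1_i,0_{-i})=1$. So $\omega_i\leqslant\nd_i$ at every concealed outcome. Since $\nd_i$ averages these values with positive weights, they all equal $\nd_i$.

\vskip5pt\noindent
(b) Let $z=(a,\lo_{-i})$ and $I=\{j\neq i:\nd_j>\lo_j\}$. If $j\notin I\cup\{i\}$, then $\nd_j=\lo_j$, so every concealed outcome has $\omega_j=\lo_j$. This forces $x_j(\lo_j)<1$. Otherwise, raising coordinate $j$ of a concealed outcome could not raise $j$'s vote, and the new outcome would also be concealed.

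Hence every entry of $(0_I,x_{-I}(z))$, except possibly the $i$th, is below $1$. As $N\setminus\{i\}$ is blocking, Lemmas \ref{lem:2} and \ref{lem:1} give $d(z)=D(0_I,x_{-I}(z))<1$.\qed

\subsection{Proof of Theorem \ref{th:1}}

\noindent\emph{Statement 1.} Take $x_i\equiv1$ for all $i$, and $\nd=\lo$. Then (\ref{eq:thr}) holds and nothing is concealed.

\vskip5pt\noindent
\emph{Statement 2.} If some member cannot disclose unilaterally, the equilibrium of Proposition \ref{pr:1} conceals at least two outcomes, by Proposition \ref{pr:2}(b). If all members can, then by Proposition \ref{pr:2}(a) an equilibrium conceals no outcome other than $\nd$.

\vskip5pt\noindent
\emph{Statement 3.} By Proposition \ref{pr:2}, in a partial-disclosure equilibrium coordinate $i$ varies across concealed outcomes if and only if $i$ cannot disclose unilaterally.\qed

\subsection{Proof of Theorem \ref{th:2}}

Suppose a minimal blocking subgroup $B$ is winning. Let $\hat x_j(a)=0$ if $j\in B$ and $a=\lo_j$, and $\hat x_j(a)=1$ otherwise. By minimality, $\hat x$ conceals exactly the outcomes with $\omega_B=\lo_B$, so the posterior $\nd$ that it generates has $\nd_B=\lo_B$. Now let $x_j(a)=1$ if $a\geqslant\nd_j$, and $x_j(a)=0$ otherwise. Then (\ref{eq:thr}) holds, and $B$ always votes for disclosure, so nothing is concealed. Thus $(x,\nd)$ is a full-disclosure equilibrium consistent with deliberation.

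Conversely, let $(x,\nd)$ be a full-disclosure equilibrium whose posterior is generated by $\hat x$, and let $\hat x$ conceal $\omega$. By Lemma \ref{lem:1}, the set $\{j:\hat x_j(\omega_j)<1\}$ contains a minimal blocking subgroup $B$, and $\hat x$ conceals every outcome that agrees with $\omega$ on $B$. Hence $\nd_j>\lo_j$ for all $j\notin B$. At any outcome $z$ with $z_{-B}=\lo_{-B}$, Lemma \ref{lem:2} then gives, in the equilibrium,
$$d(z)=D(x_B(z),0_{-B})\leqslant D(1_B,0_{-B}).$$
There are at least two such outcomes, because $B\neq\varnothing$. Under full disclosure one of them has $d(z)=1$, so $B$ is winning.\qed

\section{Two Examples}

These examples are not used in the proofs. They explain why Proposition \ref{pr:1} works with mixed strategies instead of beliefs or pure thresholds.

\subsection{The Belief Correspondence Need Not Be Convex-Valued}\label{app:B1}

OR's correspondence $\Phi$ sends a conjectured belief to the set of posteriors (\ref{eq:bayes}) generated by threshold strategies for that belief, with each member opposing disclosure at her worst outcome. Let $N=3$, let disclosure require unanimity, and let $F$ be uniform on $\{-1,0,1\}^2\times\{-1,1\}$. At the conjecture $(0,0,0)$, the only free choices are $u=1+x_1(0)$ and $v=1+x_2(0)$, since strategies depend on own outcomes alone. We have $\sum_\omega d(\omega)=uv$ and $\sum_\omega \omega\,d(\omega)=(v,u,uv)$, so
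$$\Phi(0,0,0)=\left\{-\frac{(v,u,uv)}{18-uv}:u,v\in[1,2]\right\}.$$
The points given by $u=v=1$ and $u=v=2$ have midpoint $-(24,24,41)/238$. The ratios of its coordinates would force $u=v=41/24$, which gives first coordinate $-984/8687\neq-24/238$. So the midpoint is not in $\Phi(0,0,0)$.

\subsection{Partial Disclosure May Require Mixing}\label{app:B2}

Let $N=3$, let disclosure require two votes, and let $\Omega=\{-1,0,1\}^3$. Let $F$ be proportional to the following weights: $100$ on each of $(0,1,-1)$, $(-1,0,1)$ and $(1,-1,0)$; $50$ on $(1,-1,-1)$; and $1$ on each of the other $23$ outcomes. Suppose that a partial-disclosure equilibrium has pure strategies.

We may assume (\ref{eq:thr}). Indeed, let $x'$ result from resetting the votes that violate it, and at a given $\omega$ let $L=\{j:\omega_j<\nd_j\}$ and $H=\{j:\omega_j>\nd_j\}$. Lemma \ref{lem:2} and monotonicity give
$$d(\omega)=D(0_L,x_{-L}(\omega))\leqslant D(x'(\omega))\leqslant D(1_H,x_{-H}(\omega))=d(\omega),$$
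so $d$ and $\nd$ are unchanged. (This also proves OR's Proposition 1.)

By Proposition \ref{pr:2}(b), $-1<\nd_j<1$, so $x_j(-1)=0$ and $x_j(1)=1$. Put $q_j=1-x_j(0)\in\{0,1\}$. Up to errors of absolute value at most $23$, the unnormalized numerators in (\ref{eq:bayes}) are
$$50+100(q_3-q_2),\qquad -50+100(q_1-q_3),\qquad -50+100(q_2-q_1).$$
Each has absolute value at least $50$, so the errors do not affect signs. Then (\ref{eq:thr}) requires
$$q_1=1\iff q_3\geqslant q_2,\qquad q_2=1\iff q_1>q_3,\qquad q_3=1\iff q_2>q_1.$$
If $q_3=1$, the third condition gives $q_2=1$, which contradicts the second. If $q_3=0$, the first gives $q_1=1-q_2$ and the second gives $q_2=q_1$, again a contradiction. Partial-disclosure equilibria exist by Theorem \ref{th:1}, so all of them involve mixing.

\end{document}
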